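\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\BBB}{{\mathbb B}}
\newcommand{\MM}{{\mathbf M}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cstar}{\mbox{$C^*$}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ae}{A_{\epsilon}}
\newcommand{\Ael}{A_{\epsilon,\lambda}}

\begin{document}
\title[Soft tori in all dimensions]{Finite dimensional representations of soft tori in all dimensions}
\author{Claude}
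\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all values of the parameters, whether the universal
\cstar-algebra of $d$ unitaries with
$\norm{u_iu_j-\lambda_{ij}u_ju_i}\leq\epsilon_{ij}$ is residually finite
dimensional. It is so precisely when the pairs with $\epsilon_{ij}=0$ form a
graph without induced squares and their phases $\lambda_{ij}$ are roots of
unity. In particular it is so whenever all $\epsilon_{ij}$ are positive. We
also show that the full \cstar-algebra of a right-angled Artin group whose
graph has no induced square is residually finite dimensional and has the
lifting property, as asked by Fournier-Facio and Willett.
\end{abstract}
\maketitle

\section{Introduction}

A \cstar-algebra is \emph{residually finite dimensional}, or \emph{RFD}, if
its finite dimensional representations separate its points. For an algebra
given by generators and relations, this means that a norm inequality which
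holds for all matrices satisfying the relations also holds for all operators
satisfying them.

Fix $d\geq 1$. For distinct $i,j\in\{1,\dots,d\}$ let there be given
tolerances $\epsilon_{ij}=\epsilon_{ji}\geq 0$ and phases
$\lambda_{ij}=\overline{\lambda_{ji}}\in\TT$. We denote by $\Ael$ the
universal \cstar-algebra generated by unitaries $u_1,\dots,u_d$ such that
\begin{gather}\label{rels}
\norm{u_iu_j-\lambda_{ij}u_ju_i}\leq\epsilon_{ij}\qquad(i\neq j),
\end{gather}
and we write $\Ae$ when all the phases are $1$. A pair $\{i,j\}$ is
\emph{soft} if $\epsilon_{ij}>0$ and \emph{hard} if $\epsilon_{ij}=0$. The hard
pairs are the edges of a graph $\Gamma$ on $\{1,\dots,d\}$, and we write
$i\sim j$ for them. We call $\Gamma$ \emph{square-free} if it has no induced
square, that is, if every cycle of length four in it has a chord.

For $d=2$ the algebra $\Ae$ is the soft torus of Exel \cite{Ex}; softened
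noncommutative tori were considered by Farsi \cite{Fa}. Eilers and Exel
\cite{EE} proved that the soft torus is RFD, building on Choi's theorem
\cite{Ch} for $C^*(\FF_2)$. Enders and Shulman \cite{ES} gave another proof and
showed that the soft torus has Kirchberg's lifting property (LP). They also
showed that $C^*(\FF_n\times\FF_n)$ is an inductive limit of RFD algebras with
the LP.

For larger $d$ the answer must depend on the parameters. When every
$\epsilon_{ij}$ is $0$ or $2$, the algebra $\Ae$ is the full \cstar-algebra of
the right-angled Artin group of $\Gamma$. If $\Gamma$ is a square this is
$C^*(\FF_2\times\FF_2)$, which is not RFD, by the negative solution of the
Connes embedding problem \cite{JNVWY,Ki}. Recently Ioana \cite{Io} and Roydor
\cite{Ro} have shown that it also fails the local lifting property (LLP). In
the positive direction, Fournier-Facio and Willett \cite[Theorem 1.2]{FFW}
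obtained RFD and the LP for right-angled Artin groups on \emph{chordal} graphs,
those with no induced cycle of any length greater than three. They asked
\cite[Question 1.7]{FFW} whether it suffices to exclude squares, the pentagon
being the first open case.

We are going to decide the matter for all $d$, $\epsilon$ and $\lambda$:
\emph{the algebra $\Ael$ is RFD if and only if $\Gamma$ is square-free and
$\lambda_{ij}$ is a root of unity for every hard pair} (Theorem \ref{main}).
Thus the theorem of Eilers and Exel holds for any number of unitaries, any
phases and any positive tolerances. Square-freeness alone turns out to be
equivalent to the existence of a faithful tracial state, and to the LP. This
answers the question of Fournier-Facio and Willett for RFD, the LLP and the LP.
Their question also mentions the stronger property FD, about representations
with finite image, which we do not address.

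\section{Methods}

Tensor products are minimal unless otherwise indicated, $*$-homomorphisms are
unital, and $[x,y]=xy-yx$. Let $B$ be a unital \cstar-algebra. For
$x\in B\otimes\MM_k$ we let $x^{(i)}\in B\otimes\MM_k^{\otimes d}$ be the
element obtained by placing the matrix part of $x$ in the $i$th copy of
$\MM_k$. For $i\neq j$, the matrix $[x^{(i)},y^{(j)}]$ is then an amplification
of the matrix of commutators $[x_{ab},y_{a'b'}]$, with rows indexed by $(a,a')$
and columns by $(b,b')$. Note also that
$\norm{[x^{\pm1},y^{\pm1}]}=\norm{[x,y]}$ for unitaries $x,y$ and all four
choices of signs.

Let $u=(u_i)$ and $U=(U_i)$ be $d$-tuples of unitaries in $B$ and in
$B\otimes\MM_N$. We call $U$ an \emph{$\eta$-dilation} of $u$ if there is a unit
vector $\xi\in\CC^N$ such that the column $S=1\otimes\xi$ satisfies
\[
\norm{U_iS-Su_i}\leq\eta\qquad(1\leq i\leq d).
\]
The same estimate then holds for the adjoints. Hence for every noncommutative
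$*$-polynomial $f$ there is a constant $L_f$, depending only on $f$, with
\begin{gather}\label{poly}
\norm{S^*f(U)S-f(u)}\leq L_f\eta.
\end{gather}
Dilations are preserved by $*$-homomorphisms of $B$, and an $\eta'$-dilation of
an $\eta$-dilation is an $(\eta+\eta')$-dilation.

The plan is to show that, when $\Gamma$ is square-free, the generators of $\Ae$
have dilations which lift to solutions of the same relations in matrices over
$C^*(\FF_d)$. The latter algebra is RFD by \cite{Ch}. We dilate three times.
The first dilation lifts to unitaries which satisfy the soft relations with
room to spare, and the hard ones approximately. The second gives these
unitaries finite order. The third is indexed by the cliques of $\Gamma$, and
after it the hard relations can be made exact by a small change of the inner
product. This last step is the main new point, and it is the only one that uses
square-freeness. Phases are put in at the end by tensoring with a
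noncommutative torus.

Several ingredients are familiar. Dilations of unitaries by $2\times2$ matrices
are used for related purposes in \cite{Ch,EE}, paths of dilations in \cite{ES},
and quasicentral approximate units are used to lift soft relations in
\cite{LS}. Our first step is also close in spirit to the homotopy proofs of
quasidiagonality for products of free groups and right-angled Artin groups; see
\cite[Proposition 7.4.5]{BO}, \cite{Oz2} and \cite{At}. The second step is a
simple instance of Berg's technique of gradually exchanging eigenvectors
\cite{Be}. The third starts from the standard positive definite kernel
$r^{\operatorname{dist}}$ of a CAT(0) cube complex (compare \cite{GH}), although
no knowledge of such complexes is needed.

\section{Perturbations of the hard relations}

We begin with the passage to unitaries of finite order.

\begin{lemma}\label{order}
For every integer $q\geq2$ there is a unitary $Y\in C(\TT)\otimes\MM_{2q}$ with
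$Y^q=1$ and the following property. If $y$ is a $d$-tuple of unitaries in a
\cstar-algebra and $v_i=Y(y_i)^{(i)}$, then $v$ is a $(2\pi/q)$-dilation of $y$
and
\[
\norm{[v_i,v_j]}\leq\norm{[y_i,y_j]}+8\pi/q\qquad(i\neq j).
\]
Moreover, for fixed $q$, $\norm{[v_i,v_j]}$ tends to zero when
$\norm{[y_i,y_j]}$ does.
\end{lemma}

\begin{proof}
For real $s$ write $\omega^s=\exp(2\pi\sqrt{-1}\,s/q)$. Take an orthonormal
basis $\{a_k,b_k:k\in\ZZ/q\}$ of $\CC^{2q}$, and for $z\in\TT$ put
\[
Z(z)a_k=z\omega^ka_k,\qquad Z(z)b_k=\bar z\omega^kb_k.
\]
Fix $m\in\{0,\dots,q-1\}$ and consider the arc $z=\omega^{m+\theta}$,
$0\leq\theta\leq1$. Split $\CC^{2q}$ into the planes spanned by $a_k$ and
$b_{k+2m+1}$. On the $k$th plane, $Z(z)$ is diagonal with entries
$\omega^{k+m+\theta}$ and $\omega^{k+m+1-\theta}$, which change places as
$\theta$ goes from $0$ to $1$. Let $O_\theta$ rotate each plane by the angle
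$\pi\theta/2$, and set
\[
Y(\omega^{m+\theta})=O_\theta Z(\omega^m)O_\theta^*.
\]
Then $Y=Z$ at both ends of the arc, so $Y$ is continuous on $\TT$, and $Y^q=1$.
On the $k$th plane both $Y(z)$ and $Z(z)$ are within $\pi/q$ of the scalar
$\omega^{k+m+1/2}$. Hence $\norm{Y-Z}\leq2\pi/q$.

The tuple $(Z(y_i)^{(i)})$ is a $0$-dilation of $y$, with
$\xi=a_0^{\otimes d}$. Its commutators are diagonal, with unimodular multiples
of $[y_i^{\pm1},y_j^{\pm1}]$ as entries. This gives the two estimates. The last
assertion holds because the entries of $Y$ are uniform limits of Laurent
polynomials.
\end{proof}

A \emph{clique} of $\Gamma$ is a set of pairwise adjacent vertices. Let $\KK$ be
the set of all cliques, including the singletons and the empty set. We
abbreviate $\alpha\cup\{i\}$ to $\alpha i$, $\alpha\cup\{i,j\}$ to $\alpha ij$,
and so on. Fix $0<r<1$ and define a matrix $g\in\MM_\KK$ by
\[
g_{\sigma\tau}=r^{|\sigma\triangle\tau|}\qquad(\sigma,\tau\in\KK),
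\]
where $\triangle$ is the symmetric difference. It is positive and invertible,
being a principal submatrix of the $d$th tensor power of
$\left[\begin{smallmatrix}1&r\\r&1\end{smallmatrix}\right]$. Let
$(\delta_\sigma)$ be the standard basis of $\CC^\KK$, and let $p_i$ be the
projection onto $\operatorname{span}\{\delta_\sigma:i\in\sigma\}$ which is
orthogonal for the inner product $\ip xy_g=\ip x{gy}$. Then
\[
e_i=g^{1/2}p_ig^{-1/2}
\]
is a self-adjoint projection in $\MM_\KK$.

These projections can be written down. For a clique $\sigma$, consider the
clique
\[
i\cdot\sigma=\{i\}\cup\{k\in\sigma:k\sim i\}.
\]
If $\tau$ is a clique containing $i$, then
$\sigma\cap\tau\subseteq i\cdot\sigma\subseteq\sigma\cup\tau$, and so
$|\sigma\triangle\tau|=|\sigma\triangle(i\cdot\sigma)|+|(i\cdot\sigma)\triangle\tau|$.
It follows that
\begin{gather}\label{gate}
p_i\delta_\sigma=r^{|\sigma\triangle(i\cdot\sigma)|}\,\delta_{i\cdot\sigma}.
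\end{gather}

\begin{lemma}\label{clique}
Put $\kappa=\sqrt{1-r^4}$. If $v$ is a $d$-tuple of unitaries in $B$, then the
unitaries
\[
\tilde v_i=v_i\otimes e_i+1\otimes(1-e_i)\in B\otimes\MM_\KK
\]
form a $2\kappa$-dilation of $v$, and
$\norm{[\tilde v_i,\tilde v_j]}\leq\norm{[v_i,v_j]}+4\kappa$.
\end{lemma}

\begin{proof}
The unit vector $\xi=g^{1/2}\delta_\emptyset$ has $\norm{e_i\xi}=r$ by
\eqref{gate}, so $\norm{(1-e_i)\xi}\leq\kappa$. The first claim follows from
\[
\tilde v_i(1\otimes\xi)-(1\otimes\xi)v_i=(1-v_i)\otimes(1-e_i)\xi.
\]
For the second we have
\[
[\tilde v_i,\tilde v_j]=[v_i,v_j]\otimes e_ie_j+(v_j-1)(v_i-1)\otimes[e_i,e_j],
\]
so it is enough to show that $\norm{[e_i,e_j]}\leq\kappa$ for $i\neq j$.

If $i\sim j$, then \eqref{gate} shows that $p_i$ leaves the range of $p_j$
invariant, so $e_i$ and $e_j$ commute. Otherwise $p_ip_j\delta_\sigma$ is a
multiple of $\delta_{\gamma i}$, where $\gamma$ consists of the vertices of
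$\sigma$ adjacent to both $i$ and $j$. As
$p_j\delta_{\gamma i}=r^2\delta_{\gamma j}$ and
$p_i\delta_{\gamma j}=r^2\delta_{\gamma i}$, we get $(p_ip_j)^2=r^4p_ip_j$.
Thus $a=e_ie_je_i$ satisfies $a^2=r^4a$, and
\[
\norm{[e_i,e_j]}^2=\norm{e_ie_j(1-e_i)}^2=\norm{a-a^2}\leq1-r^4.\qedhere
\]
\end{proof}

In the next result, $q$ and $r$ stay fixed while $n$ tends to infinity.

\begin{propo}\label{exact}
Suppose that $\Gamma$ is square-free. Let $v_{1,n},\dots,v_{d,n}$ be unitaries
in a unital \cstar-algebra $B$ such that $v_{i,n}^q=1$, and
$\norm{[v_{i,n},v_{j,n}]}\to0$ whenever $i\sim j$. Then for all large $n$ there
are unitaries $U_{i,n}\in B\otimes\MM_\KK$ such that
\[
[U_{i,n},U_{j,n}]=0\quad\text{whenever }i\sim j,\qquad
\norm{U_{i,n}-\tilde v_{i,n}}\to0.
\]
\end{propo}

\begin{proof}
We suppress $n$, and write $a\approx b$ if $\norm{a-b}\to0$ as $n\to\infty$.
The construction has finitely many steps, each of which is valid for all large
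$n$.

\smallskip\noindent\emph{Step 1: Commuting unitaries on each clique.}
Let $\sigma\in\KK$. The $v_k$ with $k\in\sigma$ define a $*$-homomorphism from
the finite dimensional commutative algebra $C^*((\ZZ/q)^\sigma)$ to
$\ell^\infty(B)/c_0(B)$. Its minimal projections lift to orthogonal projections
with sum $1$ (see \cite{Lo}). So there are commuting unitaries
$v_k^\sigma\in B$, $k\in\sigma$, with $(v_k^\sigma)^q=1$ and
$v_k^\sigma\approx v_k$. For cliques $\sigma,\tau$ with intersection $\rho$, put
\[
W_{\sigma\tau}=q^{-|\rho|}\sum_{m\in(\ZZ/q)^\rho}\
\Bigl(\prod_{k\in\rho}(v_k^\sigma)^{m_k}\Bigr)
\Bigl(\prod_{k\in\rho}(v_k^\tau)^{m_k}\Bigr)^*,
\]
which is $1$ if $\rho$ is empty. Then
\begin{gather}\label{inter}
W_{\sigma\tau}\approx1,\qquad W_{\sigma\tau}^*=W_{\tau\sigma},\qquad
v_k^\sigma W_{\sigma\tau}=W_{\sigma\tau}v_k^\tau\quad(k\in\rho).
\end{gather}

Represent $B$ faithfully and unitally on $\HHH$, and take a copy $\HHH_\sigma$
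of $\HHH$ for each clique. For $\alpha\in\KK$ set
\[
E_\alpha=\bigoplus_{\sigma\in\KK,\ \sigma\supseteq\alpha}\HHH_\sigma.
\]
These spaces decrease as $\alpha$ increases, and $B\otimes\MM_\KK$ acts on
$E_\emptyset$. Let $D_k$ be the operator on $E_k=E_{\{k\}}$ which acts as
$v_k^\sigma$ on $\HHH_\sigma$. It maps $E_\alpha$ onto itself when
$k\in\alpha$, and for $i\sim j$ the operators $D_i$ and $D_j$ commute on
$E_{ij}=E_i\cap E_j$. We look for an inner product in which each $D_k$ is
unitary, and in which the projections onto $E_i$ and $E_j$ commute when
$i\sim j$.

\smallskip\noindent\emph{Step 2: The induction hypothesis.}
The inner product will be given by a matrix $G=(G_{\sigma\tau})$ over $B$,
through
\[
\ip xy_G=\ip x{G_{\sigma\tau}y}\qquad(x\in\HHH_\sigma,\ y\in\HHH_\tau).
\]
Write $G[\alpha]=(G_{\sigma\tau})_{\sigma,\tau\supseteq\alpha}$, and likewise
$g[\alpha]$. Consider the following condition on a clique $\alpha$.
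\begin{itemize}
\item[(a)] All entries of $G[\alpha]$ have been defined, $G[\alpha]$ is
self-adjoint, and $G[\alpha]\approx1\otimes g[\alpha]$.
\end{itemize}
If it holds, then $G[\alpha]$ is positive and invertible, so $E_\alpha$ is a
Hilbert space under $\ip\cdot\cdot_G$. For a clique $\beta\supseteq\alpha$ and
$y\in E_\alpha$, let $P_\beta y$ be the orthogonal projection of $y$ onto
$E_\beta$ in this Hilbert space. For $y\in\HHH_\tau$ it is
\begin{gather}\label{proj}
P_\beta y=G[\beta]^{-1}(G_{\nu\tau}y)_{\nu\supseteq\beta},
\end{gather}
so it does not depend on the choice of $\alpha$. We call $\alpha$
\emph{settled} if (a) and the following two conditions hold.
\begin{itemize}
\item[(b)] For $k\in\alpha$, the operator $D_k$ preserves $\ip\cdot\cdot_G$ on
$E_\alpha$.
\item[(c)] If $\alpha ij$ is a clique, $x\in E_{\alpha i}$ and
$y\in E_{\alpha j}$, then
\[
\ip xy_G=\ip{P_{\alpha ij}x}{P_{\alpha ij}y}_G.
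\]
\end{itemize}
Condition (c) holds trivially if $i=j$ or if one of $i,j$ lies in $\alpha$. Its
right hand side equals $\ip{P_{\alpha ij}x}y_G$, so it can be restated as
\begin{gather}\label{cprime}
P_{\alpha j}x=P_{\alpha ij}x\qquad(x\in E_{\alpha i},\ \alpha ij\in\KK).
\end{gather}

We settle the cliques in order of decreasing size, defining $G_{\sigma\tau}$
when we reach $\sigma\cap\tau$. Assume that all cliques properly containing
$\rho$ are settled.

\smallskip\noindent\emph{Step 3: The new entries.}
Let $\sigma\cap\tau=\rho$. A \emph{bridge} from $\sigma$ to $\tau$ is a pair
$(i,j)$ with $i\in\sigma\setminus\rho$, $j\in\tau\setminus\rho$ and $i\sim j$.
If there is no bridge, we put
\begin{gather}\label{free}
G_{\sigma\tau}=g_{\sigma\tau}W_{\sigma\tau}.
\end{gather}
If $(i,j)$ is a bridge, then $\rho ij$ is a clique, and we define
$G_{\sigma\tau}$ by
\begin{gather}\label{forced}
\ip xy_G=\ip{P_{\rho ij}x}{P_{\rho ij}y}_G\qquad
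(x\in\HHH_\sigma,\ y\in\HHH_\tau).
\end{gather}
The two projections are taken in $E_{\rho i}$ and $E_{\rho j}$, where the inner
product is already known. By \eqref{proj}, this says that
\begin{gather}\label{schur}
G_{\sigma\tau}=\sum_{\nu,\nu'\supseteq\rho ij}
G_{\sigma\nu}\,\bigl(G[\rho ij]^{-1}\bigr)_{\nu\nu'}\,G_{\nu'\tau},
\end{gather}
which is an element of $B$.

We must show that \eqref{forced} does not depend on the bridge. Consider first
two bridges $(i,j)$ and $(i,j')$. Then $\gamma=\rho ijj'$ is a clique. Since
$y\in E_{\rho jj'}$, formula \eqref{cprime} for the settled clique $\rho j$
gives $P_{\rho ij}y=P_\gamma y$. Computing in $E_{\rho i}$, we find
\[
\ip{P_{\rho ij}x}{P_{\rho ij}y}_G=\ip{P_{\rho ij}x}{P_\gamma y}_G
=\ip x{P_\gamma y}_G.
\]
The last expression is symmetric in $j$ and $j'$, so these two bridges give the
same value. In the same way, so do two bridges $(i,j)$ and $(i',j)$.

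Now let $(i,j)$ and $(i',j')$ be bridges with $i\neq i'$ and $j\neq j'$. The
four vertices are distinct, and
\[
i\sim j\sim j'\sim i'\sim i.
\]
\emph{As $\Gamma$ is square-free, $i\sim j'$ or $i'\sim j$.} Either way there is
a third bridge which shares an end with each of the given ones. Hence all
bridges give the same value.

\smallskip\noindent\emph{Step 4: The clique $\rho$ is settled.}
Both \eqref{free} and \eqref{forced} give $G_{\sigma\tau}^*=G_{\tau\sigma}$. In
the case \eqref{free} we have $G_{\sigma\tau}\approx g_{\sigma\tau}$ by
\eqref{inter}. To get this in the case \eqref{forced}, it suffices by
continuity to know that \eqref{schur} holds with $g$ in place of $G$. Let $p$ be
the $g$-orthogonal projection onto
$\operatorname{span}\{\delta_\nu:\nu\supseteq\rho ij\}$. Since
$j\cdot\sigma\supseteq\rho ij$, formula \eqref{gate} gives
$p\delta_\sigma=pp_j\delta_\sigma=p_j\delta_\sigma$. As $j\in\tau$,
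\[
\ip{p\delta_\sigma}{p\delta_\tau}_g=\ip{p_j\delta_\sigma}{\delta_\tau}_g
=g_{\sigma\tau},
\]
which is the required identity. This proves (a).

Let $k\in\rho$. Condition (b) needs checking only on the new entries. For
\eqref{free} it follows from \eqref{inter}. For \eqref{forced}, note that $D_k$
is unitary on each of the Hilbert spaces $E_{\rho i}$ and $E_{\rho j}$, and maps
$E_{\rho ij}$ onto itself. So it commutes with $P_{\rho ij}$ on both, and it
preserves the right hand side of \eqref{forced}.

For (c) we may assume that $i$ and $j$ are distinct and not in $\rho$, and that
$x\in\HHH_\sigma$, $y\in\HHH_\tau$ with $\sigma\supseteq\rho i$ and
$\tau\supseteq\rho j$. If $\sigma\cap\tau=\rho$, then $(i,j)$ is a bridge and
(c) is \eqref{forced}. Otherwise choose $k\in(\sigma\cap\tau)\setminus\rho$,
possibly equal to $i$ or $j$. Then $\gamma=\rho ijk$ is a clique,
$x\in E_{\rho ik}$ and $y\in E_{\rho jk}$. Condition (c) for $\rho k$, and
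formula \eqref{cprime} for $\rho i$ and for $\rho j$, give respectively
\[
\ip xy_G=\ip{P_\gamma x}{P_\gamma y}_G,\qquad
P_{\rho ij}x=P_\gamma x,\qquad P_{\rho ij}y=P_\gamma y.
\]
This proves (c) and completes the induction.

\smallskip\noindent\emph{Step 5: The unitaries.}
The empty clique is now settled. So $G\approx1\otimes g$, and by \eqref{proj}
the projection $P_i$ of $E_\emptyset$ onto $E_i$ lies in $B\otimes\MM_\KK$ and
satisfies $P_i\approx1\otimes p_i$. By (b) for $\{i\}$, the element
\[
V_i=1+(D_i-1)P_i\approx1+(v_i-1)\otimes p_i
\]
of $B\otimes\MM_\KK$ is unitary for $\ip\cdot\cdot_G$.

Let $i\sim j$. By \eqref{cprime} with $\alpha=\emptyset$, the projection $P_i$
agrees on $E_j$ with the projection $P_{ij}$ onto $E_{ij}$. As in Step 4, $D_j$
commutes with $P_{ij}$ on $E_j$. Therefore
\[
(V_i-1)(V_j-1)=(D_i-1)P_{ij}(D_j-1)P_j=(D_i-1)(D_j-1)P_{ij}.
\]
This is symmetric in $i$ and $j$, because $D_i$ and $D_j$ commute on $E_{ij}$.
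So $V_i$ and $V_j$ commute. The elements $U_i=G^{1/2}V_iG^{-1/2}$ are unitaries
of $B\otimes\MM_\KK$ which commute along the edges of $\Gamma$, and
$U_i\approx1+(v_i-1)\otimes e_i=\tilde v_i$.
\end{proof}

\section{Finite dimensional representations of $\Ae$}

In this section all phases are $1$. Let $F=C^*(\FF_d)$, with canonical
generators $x_1,\dots,x_d$, and let $\phi:F\to\Ae$ be the surjection with
$\phi(x_i)=u_i$. We write $\phi$ also for its matrix amplifications.

\begin{lemma}\label{cut}
Let $0<c<1$. There is a sequence of $d$-tuples $y_n=(y_{i,n})$ of unitaries in
$F\otimes\MM_2^{\otimes d}$ such that each $\phi(y_n)$ is a
$\sqrt{2-2c}$-dilation of $u$, and
\[
\limsup_{n\to\infty}\norm{[y_{i,n},y_{j,n}]}\leq c^2\epsilon_{ij}\qquad(i\neq j).
\]
\end{lemma}

\begin{proof}
Let $(h_n)$ be an approximate unit of $\ker\phi$ which is quasicentral in $F$
\cite{Ar}. Put $t_n=c(1-h_n)$ and $s_n=(1-t_n^2)^{1/2}$. Consider the unitaries
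\[
R_{i,n}=\begin{bmatrix}1&0\\0&x_i^*\end{bmatrix}
\begin{bmatrix}t_n&s_n\\-s_n&t_n\end{bmatrix}
\begin{bmatrix}x_i&0\\0&1\end{bmatrix}
=\begin{bmatrix}t_nx_i&s_n\\-x_i^*s_nx_i&x_i^*t_n\end{bmatrix},
\]
and let $y_{i,n}=R_{i,n}^{(i)}$. The first column of $\phi(R_{i,n})$ has entries
$cu_i$ and $-\sqrt{1-c^2}$, so its distance from the column with entries $u_i$
and $0$ is $\sqrt{2-2c}$. This gives the first claim, with $\xi$ the $d$th
tensor power of the first basis vector of $\CC^2$.

The elements $t_n$ and $s_n$ commute with each other, and asymptotically with
every $x_i$. So up to an error which tends to zero in norm,
$[y_{i,n},y_{j,n}]$ is a diagonal matrix with entries
$t_n^2[x_i^{\pm1},x_j^{\pm1}]$. The second claim follows, since
$\norm{t_n^2b}\leq c^2\norm{(1-h_n)b}\to c^2\norm{\phi(b)}$ for all $b\in F$.
\end{proof}

\begin{propo}\label{lift}
If $\Gamma$ is square-free, then $\Ae$ is RFD. More precisely, for every
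$\eta>0$ there are $N$ and a $d$-tuple $U$ of unitaries in $F\otimes\MM_N$ such
that $\phi(U)$ is an $\eta$-dilation of $u$, and
\[
[U_i,U_j]=0\ \text{ for hard pairs},\qquad
\norm{[U_i,U_j]}<\epsilon_{ij}\ \text{ for soft pairs}.
\]
\end{propo}

\begin{proof}
Choose $0<c<1$ with $\sqrt{2-2c}<\eta/2$. Then choose $q$ so large, and $r$ so
close to $1$, that $\kappa=\sqrt{1-r^4}$ satisfies
\[
2\pi/q+2\kappa<\eta/2,\qquad
c^2\epsilon_{ij}+8\pi/q+4\kappa<\epsilon_{ij}\quad\text{for all soft pairs}.
\]
Take $y_n$ from Lemma \ref{cut}, and form $v_{i,n}=Y(y_{i,n})^{(i)}$ as in
Lemma \ref{order}. Then $v_{i,n}^q=1$, and $\norm{[v_{i,n},v_{j,n}]}\to0$ for
hard pairs. Proposition \ref{exact} yields unitaries $U_{i,n}$ in
$F\otimes\MM_N$, where $N=(4q)^d|\KK|$, which commute for hard pairs and
satisfy $\norm{U_{i,n}-\tilde v_{i,n}}\to0$. By Lemmas \ref{cut}, \ref{order}
and \ref{clique},
\[
\limsup_{n\to\infty}\norm{[U_{i,n},U_{j,n}]}\leq
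c^2\epsilon_{ij}+8\pi/q+4\kappa,
\]
and $\phi(\tilde v_n)$ is a $(\sqrt{2-2c}+2\pi/q+2\kappa)$-dilation of $u$. So
$U=(U_{i,n})_i$ is as required when $n$ is large.

The tuple $U$ defines a $*$-homomorphism $\Theta_\eta:\Ae\to F\otimes\MM_N$. By
\eqref{poly}, $\norm{\Theta_\eta(a)}\to\norm a$ as $\eta\to0$, first for
polynomials in the generators and then for all $a\in\Ae$. Since $F\otimes\MM_N$
is RFD \cite{Ch}, so is $\Ae$.
\end{proof}

For the converse we use the theorem that the maximal and minimal norms on the
algebraic tensor product $C^*(\FF_2)\odot C^*(\FF_2)$ are different. This is the
negative solution of the Connes embedding problem \cite{JNVWY}, in the form
given to that problem by Kirchberg \cite{Ki}; see also \cite{Oz1}. Write
\[
C=C^*(\FF_2\times\FF_2)=C^*(\FF_2)\otimes_{\max}C^*(\FF_2).
\]
It is a well-known consequence that $C$ has no faithful tracial state. Indeed,
an extreme trace generates a finite factor, in which the two copies of
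$C^*(\FF_2)$ generate commuting subfactors. It is therefore a product state. By
the Krein--Milman theorem, every trace then vanishes on the kernel of the map
from $C$ onto the minimal tensor product.

\begin{propo}\label{square}
If $\Gamma$ has an induced square, then there are $*$-homomorphisms
$\iota:C\to\Ae$ and $\psi:\Ae\to C^{**}$ such that $\psi\iota$ is the canonical
inclusion. In particular, $\Ae$ has no faithful tracial state.
\end{propo}

\begin{proof}
Number the vertices so that $1\sim2\sim3\sim4\sim1$ and
$\epsilon_{13},\epsilon_{24}>0$. Let $a_1,a_3$ generate the first factor of
$\FF_2\times\FF_2$, and $a_2,a_4$ the second. Choose a positive integer $m$ with
$2\pi/m\leq\min(\epsilon_{13},\epsilon_{24})$, and define $\iota(a_k)=u_k^m$.

Borel functional calculus in $C^{**}$ gives unitaries $b_k$ with $b_k^m=a_k$
and $\norm{b_k-1}\leq\pi/m$. Each of $b_1,b_3$ commutes with each of $b_2,b_4$,
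and the two remaining commutators have norm at most $2\pi/m$. So we may define
$\psi(u_k)=b_k$ for $k\leq4$ and $\psi(u_k)=1$ for $k>4$.
\end{proof}

\section{Finite dimensional representations of $\Ael$}

For a family of phases $\mu$, define unitaries on $\ell^2(\ZZ^d)$ by
\[
w_i^\mu\delta_m=\Bigl(\prod_{k<i}\mu_{ik}^{m_k}\Bigr)\delta_{m+\mathbf 1_i},
\]
where $\mathbf 1_i$ is the $i$th standard generator of $\ZZ^d$. They satisfy
$w_i^\mu w_j^\mu=\mu_{ij}w_j^\mu w_i^\mu$ and depend $*$-strongly continuously on
$\mu$. The \cstar-algebra $T_\mu$ which they generate is the noncommutative
torus. It is nuclear, and $\delta_0$ defines a faithful tracial state on it. If
all $\mu_{ij}$ are $\ell$th roots of unity, then the $(w_i^\mu)^\ell$ are
central. In that case the image of an irreducible representation is spanned by
finitely many monomials, so $T_\mu$ is RFD.

Tensoring with these unitaries is a standard way of changing phases; see for
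instance \cite{GS}. Products of families of phases are taken entrywise, and
``ucp'' stands for unital completely positive.

\begin{lemma}\label{twist}
The assignment $u_i\mapsto u_i\otimes w_i^\mu$ defines a $*$-homomorphism
$A_{\epsilon,\lambda\mu}\to\Ael\otimes T_\mu$ with a ucp left inverse. In
particular there are embeddings
\[
\Ael\longrightarrow\Ae\otimes T_\lambda,\qquad
\Ae\longrightarrow\Ael\otimes T_{\bar\lambda}
\]
with ucp left inverses.
\end{lemma}

\begin{proof}
The unitaries $X_i=u_i\otimes w_i^\mu$ satisfy
\[
X_iX_j-\lambda_{ij}\mu_{ij}X_jX_i
=(u_iu_j-\lambda_{ij}u_ju_i)\otimes w_i^\mu w_j^\mu,
\]
so the $*$-homomorphism exists. Follow it by the corresponding map
$\Ael\to A_{\epsilon,\lambda\mu}\otimes T_{\bar\mu}$ on the first factor. The
composite sends $u_i$ to $u_i\otimes z_i$, where the
$z_i=w_i^{\bar\mu}\otimes w_i^\mu$ are commuting unitaries. Extend a character
of $C^*(z_1,\dots,z_d)$ to a state $\chi$ on $T_{\bar\mu}\otimes T_\mu$.
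Composing further with $\id\otimes\chi$ gives the automorphism
$u_i\mapsto\chi(z_i)u_i$ of $A_{\epsilon,\lambda\mu}$. It remains to apply the
inverse of this automorphism.
\end{proof}

\begin{theor}\label{main}
Let $\Ael$ be the universal \cstar-algebra of $d$ unitaries with
$\norm{u_iu_j-\lambda_{ij}u_ju_i}\leq\epsilon_{ij}$, where $\epsilon_{ij}\geq0$
and $\lambda_{ij}\in\TT$. Then $\Ael$ is residually finite dimensional if and
only if
\begin{itemize}
\item[(i)] the graph of pairs with $\epsilon_{ij}=0$ has no induced square, and
\item[(ii)] $\lambda_{ij}$ is a root of unity whenever $\epsilon_{ij}=0$.
\end{itemize}
In particular, if all $\epsilon_{ij}$ are positive, then $\Ael$ is residually
finite dimensional for every $d$ and every $\lambda$.
\end{theor}

\begin{proof}
Assume (i) and (ii). Let $f$ be a $*$-polynomial, let $a\in\Ael$ be its value at
the generators, and let $\eta>0$. We keep the letter $u$ for the generators of
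$\Ae$, and write $u\otimes w^\lambda$ for the tuple $(u_i\otimes w_i^\lambda)$.
Take $U$ from Proposition \ref{lift}. After reordering the tensor factors,
$\phi(U)\otimes w^\lambda$ is an $\eta$-dilation of $u\otimes w^\lambda$. By
\eqref{poly} and Lemma \ref{twist},
\[
\norm{f(U\otimes w^\lambda)}\geq\norm{f(u\otimes w^\lambda)}-L_f\eta
=\norm a-L_f\eta.
\]
The function $\mu\mapsto\norm{f(U\otimes w^\mu)}$ is lower semicontinuous, since
$w^\mu$ is $*$-strongly continuous. Using (ii) and the strict inequalities in
Proposition \ref{lift}, we can therefore choose a family $\mu$ of roots of
unity, equal to $\lambda$ on hard pairs, such that
\[
\norm{f(U\otimes w^\mu)}\geq\norm a-(L_f+1)\eta,\qquad
\norm{[U_i,U_j]}+|\mu_{ij}-\lambda_{ij}|\leq\epsilon_{ij}
\]
for all $i\neq j$. The unitaries $X_i=U_i\otimes w_i^\mu$ satisfy \eqref{rels},
because
\[
X_iX_j-\lambda_{ij}X_jX_i
=(\mu_{ij}U_iU_j-\lambda_{ij}U_jU_i)\otimes w_j^\mu w_i^\mu.
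\]
They define a $*$-homomorphism from $\Ael$ to $F\otimes\MM_N\otimes T_\mu$. This
algebra is RFD, being a minimal tensor product of RFD algebras. As $\eta$ was
arbitrary, $\norm a$ is the supremum of the norms of $a$ in finite dimensional
representations. Such elements $a$ are dense, so $\Ael$ is RFD.

Conversely, assume that $\Ael$ is RFD. It is nonzero, since it maps onto
$T_\lambda$, so it has a representation of some finite dimension $n\geq1$.
Taking determinants gives $\lambda_{ij}^n=1$ for hard pairs, which is (ii). By
separability, $\Ael$ embeds in a countable product of matrix algebras, so it has
a faithful tracial state. The same is then true of
$\Ael\otimes T_{\bar\lambda}$, and of $\Ae$ by Lemma \ref{twist}. Proposition
\ref{square} gives (i).
\end{proof}

The corollary on traces and hyponormal elements in \cite{EE}, which goes back to
\cite{Ch}, holds without condition (ii).

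\begin{corol}\label{trace}
The algebra $\Ael$ has a faithful tracial state if and only if $\Gamma$ is
square-free. In that case every $x\in\Ael$ with $x^*x\geq xx^*$ is normal.
\end{corol}

\begin{proof}
A product of faithful traces is faithful on the minimal tensor product. So by
Lemma \ref{twist}, $\Ael$ has a faithful tracial state exactly when $\Ae$ has
one. Propositions \ref{lift} and \ref{square} show that this happens exactly
when $\Gamma$ is square-free. Finally, $x^*x-xx^*$ has trace zero, so it
vanishes if it is positive.
\end{proof}

Recall that a unital \cstar-algebra $A$ has the LP if every ucp map from $A$
into a quotient of a unital \cstar-algebra has a ucp lift. It has the LLP if
such lifts exist on each finite dimensional operator system in $A$. Both
properties pass from $A'$ to $A$ if $\id_A$ factors through $A'$ by ucp maps. We
use the following standard facts; see also \cite{BO,Oz1}.
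\begin{itemize}
\item The algebra $C^*(\FF_d)$ has the LP \cite{Ki2}.
\item Both properties are preserved by tensoring with a separable nuclear
\cstar-algebra \cite{Ki}.
\item $A$ has the LLP if and only if the maximal and minimal norms agree on
$A\odot\BBB(\ell^2)$ \cite{Ki}.
\item For separable $A$, the liftable ucp maps from $A$ into a given quotient
are closed under pointwise norm limits \cite{Ar}.
\end{itemize}
The second half of the next result also relies on the theorem, from the recent
preprints \cite{Io,Ro}, that $C^*(\FF_2\times\FF_2)$ does not have the LLP.

\begin{corol}\label{LP}
If $\Gamma$ is square-free, then $\Ael$ has the LP. Otherwise it does not have
the LLP.
\end{corol}

\begin{proof}
By Lemma \ref{twist} and the facts above, it suffices to treat $\Ae$.

Let $\Gamma$ be square-free. Take $\Theta_\eta$ from the proof of Proposition
\ref{lift}, and let $S=1\otimes\xi$, where $\xi$ is the vector of the dilation.
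Then $\Psi_\eta(a)=S^*\Theta_\eta(a)S$ is a ucp map from $\Ae$ to $F$, and
$\phi\Psi_\eta\to\id$ pointwise by \eqref{poly}. Hence $\phi$ has a ucp right
inverse, and $\Ae$ inherits the LP from $F$.

Now suppose that $\Gamma$ has an induced square and that $\Ae$ has the LLP. Take
$\iota$ and $\psi$ from Proposition \ref{square}. The inclusion of $C$ in
$C^{**}$ preserves maximal tensor norms. So for $z\in C\odot\BBB(\ell^2)$,
\[
\norm z_{\max}\leq\norm{(\iota\otimes\id)(z)}_{\max}
=\norm{(\iota\otimes\id)(z)}_{\min}\leq\norm z_{\min}.
\]
Thus $C$ has the LLP, contrary to \cite{Io,Ro}.
\end{proof}

We end with the case of groups. The right-angled Artin group of a finite graph
has one generator for each vertex, and its relations say that adjacent
generators commute. The right-angled Coxeter group is obtained by requiring in
addition that every generator has square $1$.

\begin{corol}
For the full \cstar-algebra of the right-angled Artin group of a finite graph
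$\Gamma$, each of RFD, the LP and the LLP is equivalent to $\Gamma$ being
square-free. If $\Gamma$ is square-free, then the full \cstar-algebra of its
right-angled Coxeter group is also RFD and has the LP.
\end{corol}

\begin{proof}
Put $\epsilon_{ij}=0$ on the edges of $\Gamma$ and $\epsilon_{ij}=2$ elsewhere.
Then $\Ae$ is the \cstar-algebra of the Artin group, and Theorem \ref{main} and
Corollary \ref{LP} apply.

Let $W$ be the Coxeter group, with generators $s_i$. There is a $*$-homomorphism
\[
C^*(W)\longrightarrow\Ae\otimes\MM_2^{\otimes d},\qquad
s_i\mapsto\begin{bmatrix}0&u_i\\u_i^*&0\end{bmatrix}^{(i)}.
\]
It has a ucp left inverse: apply the quotient map $u_i\mapsto s_i$, and then
compress by the $d$th tensor power of the vector $(1,1)/\sqrt2$. Hence $C^*(W)$
inherits both properties from $\Ae\otimes\MM_2^{\otimes d}$.
\end{proof}

A right-angled Coxeter group whose graph has an induced square contains $\ZZ^2$.
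The last statement therefore covers all word-hyperbolic right-angled Coxeter
groups, among them the reflection group of the compact right-angled $120$-cell
in hyperbolic $4$-space.

\end{document}
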